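\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\Cinf}{C^\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Invariant functions and formal pullbacks]
{Invariant functions, formal pullbacks, and dilations of the moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
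Suppose that a compact Lie group acts on a symplectic manifold with
moment map $\Phi$. We give elementary proofs of the two principal theorems
of Karshon and Lerman on the functions that factor through $\Phi$:

\noindent
1.\ A smooth function Poisson commutes with all invariant functions exactly
when it is locally constant on each level set of $\Phi$.

\noindent
2.\ If $\Phi$ is proper, or only semi-proper as a map into an open set, then
a smooth function that factors through $\Phi$ formally also factors smoothly.

\noindent
Both proofs follow the flow of a vector field, supplied by the Poincar\'e
lemma, that rescales $\Phi$. They use no local normal form, no convexity or
connectedness theorem, and no real analytic geometry; in particular they
avoid the theorem of Bierstone and Milman. The connectedness hypotheses in
the original form of the second theorem turn out to be unnecessary.
\end{abstract}

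\maketitle
\tableofcontents

\section{Introduction}

Consider a Hamiltonian action of a compact Lie group $G$ on a symplectic
manifold $(M,\omega)$, with moment map $\Phi: M \to \g^*$. The
\emph{collective} functions, those of the form $\varphi\circ\Phi$ with
$\varphi$ smooth, Poisson commute with every invariant function. Guillemin
and Sternberg \cite{GS1} conjectured that no other function does. Lerman
\cite{L} found a counterexample: for $SU(2)$ acting on $\C^2$, the function
$|z|^2$ commutes with the invariants, but it is a multiple of $\|\Phi\|$ and
is not collective.

Karshon and Lerman \cite{KL} explained what survives of the conjecture in two
theorems. The first identifies the centralizer of the invariant functions.
The second, which they call their main result, says that Taylor series
suffice to decide whether a function is collective. We reprove both, keeping
their numbers.

In section \ref{sec:centralizer} we prove Theorem \ref{centralizer}. The
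substance of this theorem is that nearby points of a level set of $\Phi$ are
joined by curves in the level set. In \cite{KL} this is deduced from the
symplectic cross-section theorem and the Marle--Guillemin--Sternberg normal
form. We use neither. The curves are trajectories of the Liouville vector
field of a small symplectic disc.

In section \ref{sec:formal} we prove Theorem \ref{formal}. The proof in
\cite{KL} reduces it to the composite function theorem of Bierstone and
Milman \cite{BM}. That reduction takes the normal form, the
Tarski--Seidenberg theorem, Sjamaar's theorem on local moment cones \cite{Sj}
and, for proper maps, Kirwan's connectedness theorem \cite{Ki}. We replace
all five results by one induction on the dimension of the target. The radial
vector field about any point of $\g^*$, in a suitable chart, lifts locally
to $M$. This property passes to the part of $\Phi$ that lies over a small
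sphere, and polar coordinates reduce the problem over a ball to the problem
over the sphere with one more parameter. The four facts from calculus that we
need are proved in the appendix.

We end the introduction by describing related work and the sources of our
arguments. Knop \cite{Kn} went on to describe the centralizer completely for
convex Hamiltonian manifolds. He too relies on the normal form, on Sjamaar's
theorem, and on the analytic theory of composite functions. The later
treatment of that theory in \cite{BMP} uses subanalytic stratifications,
division of power series, and {\L}ojasiewicz inequalities. We know of no
earlier proof of Theorem \ref{formal} that stays outside analytic geometry.

The first two paragraphs of our proof of Theorem \ref{centralizer} follow
\cite{KL}. The idea of splitting $\Phi$ into a submersion and a moment map
for the stabilizer goes back to Arms, Marsden and Moncrief \cite{AMM}, who
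showed that the zero level set is locally the product of a manifold and a
quadratic cone. Meinrenken \cite{Me} uses the Liouville fields of radial
primitives to prove the Darboux and isotropic embedding theorems; we use such
fields directly, without passing to normal coordinates. The plan of removing
a Taylor series at the origin and treating the flat remainder by induction
comes from the proofs of Schwarz's theorem on smooth invariants
\cite{Sch,Ma}. What we add is a condition on a smooth map (Definition
\ref{conical}) under which this plan works with no group and no polynomials,
together with a direct verification of the condition for moment maps.

\section{Functions that commute with the invariants}
\label{sec:centralizer}

Manifolds are second countable. Neither manifolds nor groups are assumed to
be connected. The moment map is equivariant and satisfies
$d\Phi^\xi=-\iota(\xi_M)\omega$ for $\xi\in\g$, where
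$\Phi^\xi=\la\Phi,\xi\ra$ and $\xi_M$ is the generating vector field. We
write $G_z$ and $G_\alpha$ for the stabilizers of $z\in M$ and
$\alpha\in\g^*$, and $\m\cdot z=\{\xi_M(z) : \xi\in\m\}$ for a subspace $\m$
of $\g$. The definition of $\Phi$ gives
\begin{equation}\label{basic}
 \ker d\Phi_z=(\g\cdot z)^\omega,\qquad
 \g\cdot z\cap\ker d\Phi_z=\g_{\Phi(z)}\cdot z,\qquad
 d\Phi^\xi_z=0\iff \xi\in\g_z .
\end{equation}

\begin{Theorem}\label{centralizer}
Let a compact Lie group $G$ act on $(M,\omega)$ with moment map $\Phi$. A
function $h\in\Cinf(M)$ Poisson commutes with all $G$-invariant smooth
functions if and only if its restriction to each level set of $\Phi$ is
locally constant.
\end{Theorem}

The proof uses one lemma. Let $x\in M$ and $H=G_x$. By a \emph{disc} at $x$
we mean an $H$-invariant submanifold $S$ through $x$, identified
equivariantly with a ball about $0$ in $T_xS$ by a map that sends $x$ to $0$
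and whose differential at $x$ is the identity. Exponential maps of
$H$-invariant metrics show that every $H$-invariant subspace of $T_xM$ is the
tangent space of a disc, and that every $H$-invariant submanifold through $x$
coincides near $x$ with a disc.

\begin{Lemma}\label{primitive}
Every disc $S$ at $x$ carries a one-form $\theta$ such that
\[
 \theta_z=\tfrac12\,\omega_x(z,\cdot)+O(|z|^2)
 \qquad\text{and}\qquad
 \theta(\xi_M)=\Phi^\xi-\Phi^\xi(x)\quad\text{for all }\xi\in\h .
\]
\end{Lemma}

\begin{proof}
Take the primitive $\theta_z(w)=\int_0^1 t\,\omega_{tz}(z,w)\,dt$ of
$\omega|_S$ given by the Poincar\'e lemma. It is $H$-invariant, so Cartan's
formula gives $d(\theta(\xi_M))=-\iota(\xi_M)\omega=d\Phi^\xi$ on $S$ for
$\xi\in\h$. Finally, $\theta(\xi_M)$ vanishes at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{centralizer}]
If $f$ is invariant, the trajectories of its Hamiltonian vector field $X_f$
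lie in level sets of $\Phi$. A function that is locally constant on the level
sets is constant along these trajectories, so it commutes with $f$.

Conversely, let $h$ commute with the invariant functions. These are then
constant along the trajectories of $X_h$, and they separate orbits, so $X_h$
is tangent to the orbits. By \eqref{basic}, $dh$ vanishes on $\ker d\Phi$.
Hence $h$ is constant along every smooth curve that lies in a level set.

Fix $x\in M$, and put $\alpha=\Phi(x)$, $Z=\Phi\inv(\alpha)$ and $H=G_x$.
Choose an $H$-invariant splitting $\g=\h\oplus\m$. By \eqref{basic}, the
equations $(\Phi-\alpha)^\xi=0$, $\xi\in\m$, define near $x$ an $H$-invariant
submanifold $Q$ with $T_xQ=\ker d\Phi_x$, and the null space of $\omega$ on
$T_xQ$ is $\g_\alpha\cdot x$. Let $S$ be a disc whose tangent space is
complementary to $\g_\alpha\cdot x$ in $T_xM$. It is transverse to $Q$, and
$T_x(Q\cap S)$ is complementary to the null space in $T_xQ$. So $Q\cap S$
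coincides near $x$ with a \emph{symplectic} disc $\Sigma$.

Define a vector field $L$ on $\Sigma$ by $\iota(L)\omega|_\Sigma=\theta$,
with $\theta$ as in Lemma \ref{primitive}. Then
\[
 L(z)=\tfrac12 z+O(|z|^2)\qquad\text{and}\qquad d\Phi(L)=\Phi-\alpha .
\]
Indeed, for $\xi\in\h$ we have
$d\Phi^\xi(L)=\omega(L,\xi_M)=\theta(\xi_M)=(\Phi-\alpha)^\xi$, and for
$\xi\in\m$ the function $(\Phi-\alpha)^\xi$ vanishes identically on $\Sigma$.
By the first formula, the backward trajectory of any point of $\Sigma$ near
$x$ converges to $x$. By the second, a trajectory that starts in $Z$ stays in
$Z$. Therefore $h(z)=h(x)$ for all $z\in Z\cap S$ near $x$.

The map $\g_\alpha\times S\to M$, $(\xi,z)\mapsto\exp(\xi)\cdot z$, is a
submersion at $(0,x)$, and $G_\alpha$ preserves $Z$. So every point of $Z$
near $x$ has the form $\exp(\xi)\cdot z$ with $\xi\in\g_\alpha$ and with
$z\in Z\cap S$ near $x$. The curve $\exp(t\xi)\cdot z$ lies in $Z$, so
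$h(\exp(\xi)\cdot z)=h(z)=h(x)$.
\end{proof}

\section{Formal pullbacks are pullbacks}
\label{sec:formal}

A smooth function is \emph{flat} on a set if it vanishes there together with
all its derivatives.

\begin{Definition}
Let $\Phi:M\to N$ be a smooth map of manifolds. A function $f\in\Cinf(M)$ is
a \emph{formal pullback} by $\Phi$ if for each $y\in\Phi(M)$ there is
$\varphi\in\Cinf(N)$ such that $f-\varphi\circ\Phi$ is flat on $\Phi\inv(y)$.
The map $\Phi$ is \emph{semi-proper} if the intersection of $\Phi(M)$ with
any compact subset of $N$ is the image of a compact subset of $M$.
\end{Definition}

Only the germ of $\varphi$ at $y$ matters here. Formal pullbacks are constant
on level sets, and semi-proper maps have closed images.

\begin{Theorem}\label{formal}
Let a compact Lie group $G$ act on $(M,\omega)$ with moment map $\Phi$.
Suppose that $N\subset\g^*$ is an open set containing $\Phi(M)$ and that
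$\Phi:M\to N$ is semi-proper. Then every formal pullback by $\Phi$ belongs to
$\Phi^*\Cinf(N)$. In particular, if $\Phi:M\to\g^*$ is proper, every formal
pullback is collective.
\end{Theorem}

Theorem 2 of \cite{KL} assumes in addition that $M$ is connected and, in the
semi-proper case, that the level sets are connected. Combining the two
theorems gives the criterion that Karshon and Lerman apply to torus actions.

\begin{Corollary}
Under the hypotheses of Theorem \ref{formal}, the centralizer of the
invariant functions equals $\Phi^*\Cinf(N)$ exactly when all smooth functions
that are locally constant on the level sets of $\Phi$ are formal pullbacks.
\qed
\end{Corollary}

We now isolate the property of moment maps on which Theorem \ref{formal}
depends. Let $\Eu(y)=y$ be the Euler vector field of a vector space. A vector
field $v$ is \emph{Euler-like} at a point if $v(y)=y+O(|y|^2)$ in one, hence
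any, chart centered there. A vector field $L$ on an open subset of $M$ is a
\emph{lift} of $v$ if $d\Phi(L)=v\circ\Phi$.

\begin{Definition}\label{conical}
A vector field $L$ defined near a point $x$ is \emph{repelling} at $x$ if
there are a smooth map $b$ from a neighborhood of $x$ to a Euclidean space,
with $b(x)=0$, and constants $c,C>0$, such that near $x$
\begin{equation}\label{repel}
 |L|\le C\,|b| \qquad\text{and}\qquad \la db(L),b\ra\ge c\,|b|^2 .
\end{equation}
Here $|L|$ is measured in any chart. A smooth map $\Phi:M\to N$ is
\emph{conical} if for each $y\in N$ there is a vector field near $y$,
Euler-like at $y$, which has near each $x\in\Phi\inv(y)$ a lift that is
repelling at $x$.
\end{Definition}

Theorem \ref{formal} follows at once from the next two statements, with $P$ a
point.

\begin{Proposition}\label{moment}
The moment map of a Hamiltonian action of a compact Lie group is conical.
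\end{Proposition}

\begin{Theorem}\label{general}
Let $\Phi:M\to N$ be semi-proper and conical, and let $P$ be a manifold. Then
every formal pullback by $\id_P\times\Phi$ is the pullback of a smooth
function on $P\times N$.
\end{Theorem}

\begin{proof}[Proof of Proposition \ref{moment}]
We first treat the point $0\in\g^*$, where we lift $\Eu$ itself. Let
$\Phi(x)=0$ and $H=G_x$, and write $\g=\h\oplus\m$. Choose an $H$-invariant
complex structure $J$ on $T_xM$ compatible with $\omega$, and put
$\la u,w\ra=\omega(u,Jw)$. Let $T=\g\cdot x$ and $E=T^\perp$, and let $S$ be
a small disc with tangent space $E$. Then $(a,b)\mapsto\exp(a)\cdot b$, for
$a\in\m$ small and $b\in S\subset E$, is a coordinate system near $x$.

With $\theta$ as in Lemma \ref{primitive}, define a section $L$ of
$TM|_S$ by
\begin{equation}\label{defL}
 \omega(L,w)=\theta(w)\quad(w\in TS),\qquad
 \omega(L,\xi_M)=\Phi^\xi\quad(\xi\in\m).
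\end{equation}
For $\xi\in\h$ the field $\xi_M$ is tangent to $S$, so by the lemma the
second equation holds for these $\xi$ too. Thus $d\Phi(L)=\Phi$ along $S$.
Extend $L$ by $L(\exp(a)\cdot b)=\exp(a)_*L(b)$. Since $\Phi$ is equivariant
and the coadjoint action is linear, the extension is a lift of $\Eu$.

The field $L$ vanishes at $x$, hence wherever $b=0$. So in coordinates
$L=A(a,b)\,b$ for a smooth matrix-valued function, and $|L|\le C|b|$. Regard
$A=A(0,0)$ as a map $E\to T_xM$. Differentiating \eqref{defL} at $x$ gives
\[
 \omega(Ab,w)=\tfrac12\,\omega(b,w)\quad(w\in E),\qquad
 \omega(Ab,w)=\omega(b,w)\quad(w\in T).
\]
Write $Jb=w_E+w_T$ with $w_E\in E$ and $w_T\in T$. Since
$\omega(b,w)=\la Jb,w\ra$,
\[
 \la Ab,b\ra=\omega(Ab,Jb)=\tfrac12|w_E|^2+|w_T|^2\ge\tfrac12|b|^2 .
\]
At $x$ the differential $db$ is the orthogonal projection to $E$. By
continuity of $A(a,b)$ we get $\la db(L),b\ra\ge\frac14|b|^2$ near $x$. So
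$L$ is repelling at $x$.

A general point $\alpha\in\g^*$ is reduced to this case by the cross-section
argument of \cite{GS2}, which we recall. Identify $\g^*$ with $\g$ by an
invariant inner product, and let $\q=\g_\alpha^\perp$. Since
$\operatorname{ad}\alpha$ is invertible on $\q$, the map
$(\xi,\beta)\mapsto\operatorname{Ad}(\exp\xi)\beta$ identifies $B\times W$
with a neighborhood of $\alpha$ in $\g$, where $B\subset\q$ and
$W\subset\g_\alpha$ are small balls about $0$ and $\alpha$. By equivariance,
$\Phi$ is transverse to $W$, and $(\xi,z)\mapsto\exp(\xi)\cdot z$ identifies
the preimage of this neighborhood with $B\times R$, where $R=\Phi\inv(W)$. In
these terms
\[
 \Phi=\id_B\times\Phi|_R .
\]
For $z\in R$ we have $T_zR=(\q\cdot z)^\omega$. The form
$\omega_z(\xi_M,\eta_M)=\pm\la\Phi(z),[\xi,\eta]\ra$ is nondegenerate on $\q$
when $W$ is small, so $R$ is symplectic. The group $G_\alpha$ acts on $R$
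with moment map $\Phi|_R-\alpha$. By the first case, near each
$x\in\Phi\inv(\alpha)$ the field $\beta-\alpha$ on $W$ has a lift $L$ to $R$
that satisfies \eqref{repel} for some $b$. Then $(\xi,L)$ lifts the
Euler-like field $(\xi,\beta-\alpha)$, and it satisfies \eqref{repel} with
$(\xi,b)$ in place of $b$.
\end{proof}

Symplectic geometry plays no further part. The next lemma is what makes
induction possible.

\begin{Lemma}\label{sphere}
Let $N\subset\R^n$ be an open set containing the unit sphere $S^{n-1}$, and
let $\Phi:U\to N$ be a conical map. Suppose that $\Eu$ has a lift $L$ defined
on all of $U$. Then $U'=\Phi\inv(S^{n-1})$ is a submanifold, and
$\Phi:U'\to S^{n-1}$ is conical.
\end{Lemma}

\begin{proof}
Since $d\Phi(L)=\Phi$, the map $\Phi$ is transverse to the sphere. Let
$s\in S^{n-1}$, and let $v$ be the Euler-like field at $s$ given by
Definition \ref{conical}. For $y$ on the sphere near $s$ put
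\[
 r(y)=\la v(y),y\ra,\qquad v'(y)=v(y)-r(y)\,y .
\]
As $v(y)=y-s+O(|y-s|^2)$ and $\la y-s,y\ra=\frac12|y-s|^2$, we have
$r(y)=O(|y-s|^2)$. So $v'$ is a vector field on the sphere that is Euler-like
at $s$.

Let $x\in\Phi\inv(s)$, and let $V$ be a lift of $v$ that satisfies
\eqref{repel} at $x$ for some $b$. Along $U'$ put $V'=V-(r\circ\Phi)L$. Then
$d\Phi(V')=v'\circ\Phi$, so $V'$ is tangent to $U'$ and lifts $v'$. Near $x$,
\[
 |\Phi-s|\le 2\,|v\circ\Phi|=2\,|d\Phi(V)|=O(|b|).
\]
Hence $V'-V=O(|b|^2)$, and $V'$ satisfies \eqref{repel} with the map
$b|_{U'}$ and new constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We use induction on $n=\dim N$, for all $\Phi$ and $P$ at once. Let
$f\in\Cinf(P\times M)$ be a formal pullback. The value $f(u,z)$ depends only
on $u$ and $\Phi(z)$, which settles the case $n=0$.

Let $n>0$. By a partition of unity on $N$, it is enough to write $f$ as a
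pullback over $P\times W$ for some neighborhood $W$ of a given point of $N$.
The hypotheses persist over open subsets of $N$. So by Lemma \ref{linearize}
we may assume that $N$ is a ball in $\R^n$, that the given point is its
center $0$, and that the field of Definition \ref{conical} at $0$ is $\Eu$.
Put $X=\Phi(M)$ and $Z=\Phi\inv(0)$. Since $X$ is closed in $N$, we may
assume that $0\in X$. By Lemma \ref{jets}, after subtracting a pullback we
may assume that $f$ is flat on $P\times Z$.

\smallskip
\emph{Step 1: a map to the sphere.}
Choose a compact set $K\subset M$ whose image contains all points of $X$ near
$0$. Choose finitely many open sets $U_i$ as in Lemma \ref{flow}, and compact
sets $K_i\subset U_i$ whose interiors cover $K\cap Z$. The part of $K$
outside these interiors has a compact image that misses $0$. So, after
rescaling the coordinates on $\R^n$, we may assume that $N$ contains the
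closed ball of radius $2$ and that
\begin{equation}\label{cover}
 X\cap\{|y|\le2\}\subset\textstyle\bigcup_i\Phi(K_i).
\end{equation}
Let $U$ be the \emph{disjoint} union of the $U_i$. We again write $\Phi$ for
the induced map $U\to N$, which is conical. Lemma \ref{flow} provides a lift
$L$ of $\Eu$ on $U$ and maps $\rho_t:U\to M$, $0<t<1$, with
$\Phi\circ\rho_t=t\Phi$. Let $U'\subset U$ be the preimage of $S^{n-1}$. By
Lemma \ref{sphere}, the restriction
\[
 \Phi':U'\to S^{n-1}
\]
is conical. By \eqref{cover}, its image is $X\cap S^{n-1}$, and this is
already the image of the compact set $U'\cap\bigsqcup_i K_i$. So $\Phi'$ is
semi-proper.

We also note that
\begin{equation}\label{cone}
 \text{if $s\in S^{n-1}$ and $ts\in X$ for some $t\in(0,1)$, then $s\in X$.}
\end{equation}
Indeed, $\{t\in(0,2): ts\in X\}$ is closed in $(0,2)$ because $X$ is closed.
It is open by \eqref{cover}, because $\Phi$ maps trajectories of $L$ to
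trajectories of $\Eu$.

\smallskip
\emph{Step 2: the induction hypothesis.}
Let $P'=P\times(-\infty,1)$. Define $F$ on $P'\times U'$ by
\[
 F(u,t,z)=f(u,\rho_t(z))\quad(t>0),\qquad F(u,t,z)=0\quad(t\le0).
\]
It is smooth by Lemma \ref{flow}. We check that it is a formal pullback by
$\id_{P'}\times\Phi'$, at a point $(u_0,t_0,s_0)$ of the image. If $t_0\le0$,
then $F$ itself is flat on the level set. If $t_0>0$, choose $\varphi_0$ such
that $g=f-\varphi_0\circ(\id_P\times\Phi)$ is flat on
$\{u_0\}\times\Phi\inv(t_0s_0)$. For $t>0$,
\[
 F(u,t,z)-\varphi_0(u,t\,\Phi'(z))=g(u,\rho_t(z)),
\]
and the right side is flat on the level set over $(u_0,t_0,s_0)$. By
induction there is $\psi\in\Cinf(P'\times S^{n-1})$ with
\begin{equation}\label{psi}
 F(u,t,z)=\psi(u,t,\Phi'(z)).
\end{equation}

\smallskip
\emph{Step 3: polar coordinates.}
If $s\in X\cap S^{n-1}$, then $\psi(u,t,s)=0$ for $t\le0$, so all the
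derivatives $\partial_t^k\psi(u,0,s)$ vanish. Lemma \ref{borel} therefore
gives a function that has the same $t$-derivatives as $\psi$ on $\{t=0\}$ and
that vanishes whenever $s\in X$. Subtracting it preserves \eqref{psi}, so we
may assume that $\psi$ is flat on $\{t=0\}$. Put
\[
 \varphi(u,y)=\psi(u,|y|,y/|y|)\quad(0<|y|<1),\qquad \varphi(u,0)=0 .
\]
Each derivative of $|y|$ or of $y/|y|$ grows at most like a power of $1/|y|$,
while each derivative of $\psi$ is $O(t^m)$ for all $m$, locally uniformly in
$u$. Hence $\varphi$ is smooth on $P\times\{|y|<1\}$.

Finally, let $z\in M$ with $|\Phi(z)|<1$. If $z\in Z$, then
$f(u,z)=0=\varphi(u,0)$. Otherwise $\Phi(z)=ts$ with $0<t<1$ and $|s|=1$. By
\eqref{cone}, $s=\Phi'(z')$ for some $z'\in U'$. The points $z$ and
$\rho_t(z')$ lie in the same level set of $\Phi$, so
\[
 f(u,z)=f(u,\rho_t(z'))=\psi(u,t,s)=\varphi(u,\Phi(z)). \qedhere
\]
\end{proof}

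The following example shows why the lifts are required to be repelling.

\begin{Example}
The map $\Phi:\R\to(-1,1)$ with $\Phi(x)=e^{-1/x^2}$ and $\Phi(0)=0$ is
proper, and it is a local diffeomorphism away from $0$. The Euler field lifts
to $\frac12x^3\,\partial/\partial x$. Nevertheless the smooth function
$\sqrt\Phi$ is a formal pullback and is not a pullback.
\end{Example}

\appendix
\section{Four facts from calculus}

The first fact is a special case of Sternberg's linearization theorem
\cite{St}. The short proof is that of Bursztyn, Lima and Meinrenken
\cite{BLM}; see also \cite[Lemma 2.1]{Me}.

\begin{Lemma}\label{linearize}
A vector field that is Euler-like at a point equals $\Eu$ in some chart
centered at that point.
\end{Lemma}

\begin{proof}
Start with any centered chart. The fields $v_t(y)=v(ty)/t$ and
$w_t=(v_t-\Eu)/t$ extend smoothly to $t=0$, with $v_0=\Eu$. Since
$t\,\partial_tv_t=[\Eu,v_t]$, we have $\partial_tv_t+[w_t,v_t]=0$. Because
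$w_t(0)=0$, the flow $\kappa_t$ of $w_t$ is defined near $0$ for
$0\le t\le1$. It satisfies $\partial_t(\kappa_t^*v_t)=0$, so
$\kappa_1^*v=\Eu$.
\end{proof}

The second is Borel's lemma with parameters.

\begin{Lemma}\label{borel}
Let $P$ be a manifold, and let $c_\mu\in\Cinf(P)$ for each multi-index
$\mu\in\mathbb{N}^n$. There is $\varphi\in\Cinf(P\times\R^n)$ such that
$\partial_y^\mu\varphi(u,0)=c_\mu(u)$ for all $\mu$ and $u$, and such that
$\varphi(u,\cdot)=0$ for each $u$ at which all the $c_\mu$ vanish.
\end{Lemma}

\begin{proof}
By a partition of unity we may assume that all the $c_\mu$ are supported in
one compact subset of a chart. Let $\chi\in C_c^\infty(\R^n)$ equal $1$ near
$0$, and put
\[
 \varphi(u,y)=\sum_\mu c_\mu(u)\,\chi(R_\mu y)\,y^\mu/\mu! ,
\]
where $R_0=1$ and, for $\mu\ne0$, the number $R_\mu$ is so large that the
corresponding term has $C^{|\mu|-1}$ norm at most $2^{-|\mu|}$.
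\end{proof}

The third says that the power series in the definition of a formal pullback
can be chosen to depend smoothly on parameters.

\begin{Lemma}\label{jets}
Let $\Phi:M\to\R^n$ be smooth, let $Z=\Phi\inv(0)$, and let $f$ be a formal
pullback by $\id_P\times\Phi$. There is $\varphi\in\Cinf(P\times\R^n)$ such
that $f-\varphi\circ(\id_P\times\Phi)$ is flat on $P\times Z$.
\end{Lemma}

\begin{proof}
Let $\mathcal D_Z$ be the space of functionals on $\Cinf(M)$ spanned by the
partial derivatives, of all orders $\ge 0$, at points of $Z$. Let
$\mathcal D_0$ be the analogous space for $0\in\R^n$. The formula
$(\Phi_*\lambda)(g)=\lambda(g\circ\Phi)$ defines a linear map
$\Phi_*:\mathcal D_Z\to\mathcal D_0$.

For each $u$, the function $f_u=f(u,\cdot)$ differs from a pullback by a
function flat on $Z$. So $\Phi_*\lambda=0$ implies $\lambda(f_u)=0$.
Therefore
\[
 \ell(\Phi_*\lambda)(u)=\lambda(f_u)
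\]
defines a linear map $\ell:\Phi_*\mathcal D_Z\to\Cinf(P)$. Extend $\ell$
linearly to $\mathcal D_0$. By Lemma \ref{borel} there is $\varphi$ with
$\delta(\varphi_u)=\ell(\delta)(u)$ for all $\delta\in\mathcal D_0$. Then
$\lambda(f_u-\varphi_u\circ\Phi)=0$ for all $\lambda\in\mathcal D_Z$ and all
$u$. Differentiating this identity in $u$ gives flatness on $P\times Z$.
\end{proof}

The last is an estimate for the backward flow of a repelling field.

\begin{Lemma}\label{flow}
Let $\Phi:M\to\R^n$ be smooth, let $x\in Z=\Phi\inv(0)$, and let $L$ be a
lift of $\Eu$ that is repelling at $x$. There are an open neighborhood $U$ of
$x$ in the domain of $L$ and a smooth family of maps $\rho_t:U\to M$,
$0<t<1$, with the following properties.
\begin{enumerate}
\item $\Phi\circ\rho_t=t\,\Phi$.
\item If $f\in\Cinf(P\times M)$ is flat on $P\times Z$, then
$f(u,\rho_t(z))$, extended by zero for $t\le0$, is smooth on
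$P\times(-\infty,1)\times U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $D$ be a closed coordinate ball about $x$ on which \eqref{repel} holds,
and let $\gamma_\tau$, $\tau\ge0$, be the flow of $-L$. As long as the
trajectory of $z$ stays in $D$, \eqref{repel} gives
\[
 |b(\gamma_\tau(z))|\le e^{-c\tau}|b(z)|,\qquad
 |\partial_\tau\gamma_\tau(z)|\le Ce^{-c\tau}|b(z)| ,
\]
so its length is at most $C|b(z)|/c$. Since $b(x)=0$, the trajectories that
start in a small neighborhood $U$ of $x$ never leave $D$. Put
$\rho_t=\gamma_{-\log t}$. Property (1) holds because $L$ lifts $\Eu$. By the
bound on the speed, $\rho_t(z)$ has a limit $\rho_0(z)\in D$ as $t\to0$, and
$|\rho_t(z)-\rho_0(z)|=O(t^c)$ uniformly on $U$. By (1), the limit lies in
$Z$. Taylor's formula at $\rho_0(z)$ now shows that every derivative of $f$,
evaluated at $(u,\rho_t(z))$, is $O(t^m)$ for all $m$, locally uniformly in
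$(u,z)$.

On the other hand, each derivative of $\rho_t(z)$ in $(t,z)$ grows at most
like a power of $1/t$. To see this, note that
$Y=\partial_z^\mu\gamma_\tau$, for $\mu\neq0$, satisfies
\[
 \partial_\tau Y=-DL(\gamma_\tau)\,Y+p_\mu ,
\]
where $p_\mu$ is a polynomial with bounded coefficients in the
$z$-derivatives of lower order. By Gronwall's inequality and induction on
$|\mu|$, we get $Y=O(e^{k\tau})=O(t^{-k})$ for some $k$ depending on $\mu$.
Derivatives in $t$ are eliminated by the equation
$t\,\partial_t\rho_t=L\circ\rho_t$.

By the chain rule, every derivative of $f(u,\rho_t(z))$ is $O(t^m)$ for all
$m$, locally uniformly in $(u,z)$. This proves (2).
\end{proof}

\end{document}
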